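\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dist}{\mathbf{d}}
\newcommand{\Core}{\mathcal{S}}
\newcommand{\Cen}{\mathcal{D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Coresets for $k$-Means and $k$-Median Clustering by Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Har-Peled and Mazumdar that $n$ points
in $\R^d$ have a weighted subset of size $O(k\eps^{-d}\log n)$, which can be
computed quickly and preserves the $k$-median or $k$-means price of every set
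of $k$ centers up to a factor $1\pm\eps$. The algorithm repeatedly lays a
uniform grid over the remaining points and removes the crowded cells, keeping
one point from each. Neither the algorithm nor its analysis refers to an optimal
or approximate clustering.

The bounds also improve. One subset serves both objectives, the output is
always correct, and the expected running time is $O(n)$ for all $k$ and $\eps$,
in place of $O(n+k^5\log^9 n)$.
\end{abstract}

\section{Introduction}

Clustering summarizes a set $P$ of $n$ points in $\R^d$ by $k$ centers. Each
point pays its distance to the nearest center in the \emph{$k$-median} problem,
and the square of that distance in the \emph{$k$-means} problem. A
\emph{coreset} is a small weighted set that pays nearly the same total as $P$,
wherever the centers are placed. Har-Peled and Mazumdar \cite{HM04} proved that
in fixed dimension there is a coreset $\Core\subseteq P$ of size
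$O(k\eps^{-d}\log n)$, and that it can be computed in $O(n+k^5\log^9 n)$ time
(Lemma~5.1 and Theorem~6.2 of the arXiv version). Their approximation and
streaming algorithms rest on this theorem. We prove it again, including the
running time and the weighted case.

\begin{table}[t]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Previous results \cite{HM04} & Our results\\
\hline\hline
Coreset size & $O(k\eps^{-d}\log n)$ & $O(k\eps^{-d}\log n)$ \hfill[Theorem~\ref{thm:main}]\\
\hline
Time & $O(n+k^5\log^9 n)$ & $O(n)$ \hfill[Theorem~\ref{thm:main}]\\
\hline
Time, total weight $W$ & $O(n\log^2W+k^5\log^9W)$ & $O(n\log(2+W/n))$ \ \hfill[Theorem~\ref{thm:main}]\\
\hline
Amortized stream update & $O(k^5+\log^2(k/\eps))$ & $O(1)$ \hfill[Theorem~\ref{thm:stream}]\\
\hline
\end{tabular}
\caption{All times are expected. The earlier algorithms are correct with high
probability, and ours are always correct. For weighted input, $\log W$ replaces
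$\log n$ in the size.}
\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Geometric constructions.}
The proof in \cite{HM04} snaps the points to exponential grids around the
centers of a constant factor approximation. Most of the effort goes into
finding those centers. This takes a $k$-center algorithm, a sampling procedure
that opens $O(k\log^3 n)$ centers, a batched nearest neighbor structure, a
preliminary coreset, and local search. Later constructions remove parts of this
machinery, but still compare with a reference solution or its price. Mazzetto,
Pietracaprina and Pucci \cite{MPP19} replace the grids by a greedy cover, guided
by an approximate solution. Frahling and Sohler \cite{FS05} refine the heavy
cells of nested grids, where heaviness depends on a guess of the optimal price.
Ackermann et al.\ \cite{AMR+12} obtain a somewhat larger coreset by $k$-means++
seeding, and use exponential grids in the analysis.

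\medskip
\noindent\textbf{Smaller coresets.}
Har-Peled and Kushal \cite{HK07} made the size independent of $n$, at the cost
of a higher power of $k$. Random sampling avoids the exponential dependence on
$d$ \cite{Che09,FL11,CSS21}. These results are stronger in size, but their
proofs need more: an approximate solution and, in the case of sampling, a
concentration argument that covers all sets of centers.

\paragraph{Our Results.}
The idea is easiest to see with balls. Suppose $m$ points remain, and let $r$ be
the radius of a smallest ball containing at least $m/2k$ of them. Move the
points of this ball to $O(\eps^{-d})$ representatives, each by at most $\eps r$,
remove them, and repeat. This ends after $O(k\log n)$ steps. For any $k$
centers, at least half of the $m$ points are at distance at least $r$ from the
centers, by the minimality of $r$. Hence the $j$th point from the end of the
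process moves by at most $\eps$ times the $\ceil{j/2}$th largest distance from
$P$ to the centers. Summing these bounds handles $k$-median, and summing their
squares handles $k$-means.

To get linear time, we replace the ball by a grid, which removes a third of the
points at once. The side length of the grid is read off from one random point.
The only outside tools are linear time selection and hashing. The resulting
bounds are listed in Table~\ref{tab:results}.

The closest earlier argument is the successive sampling of Mettu and Plaxton
\cite{MP04}. They repeatedly remove a constant fraction of the points and charge
the radii to the optimal price, obtaining a constant factor approximation. We
borrow this scheme, which also has a counterpart in \cite[Section~4]{HM04}.
Repeated removal of a smallest ball is the quorum clustering of Carmi et al.\
\cite{CDH+05}. Taking a scale from a random point and testing it on a grid is
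familiar from the net-and-prune method of Har-Peled and Raichel \cite{HR15}.
Dallal and Krauthgamer \cite{DK26} recently used local density, together with an
estimate of the optimum, to build coresets for min-sum clustering. What we add
is that a test on the cell counts of a single grid certifies each removal
against all sets of centers. Peeling then yields the coreset directly.

Section~\ref{sec:peel} builds the coreset from suitable grids, and
Section~\ref{sec:scale} finds these grids and completes the proof.
Sections~\ref{sec:approx} and~\ref{sec:stream} revisit the applications, and
Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}

Throughout, $d$ is a constant, $k\ge1$ and $0<\eps\le1$. A \emph{weighted set}
$P$ consists of $n$ distinct points of $\R^d$ with positive integer weights
$w(p)$, of total weight $W$. An unweighted set has $W=n$. When convenient, we
view $p$ as $w(p)$ \emph{copies} of itself. As in \cite{HM04}, arithmetic and
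the floor function take constant time, and a grid cell can be looked up in a
hash table in constant expected time.

\begin{defn}[Clustering]
A \emph{center set} is a non-empty set $C\subseteq\R^d$ of at most $k$ points.
Write $\Dist(p,C)=\min_{c\in C}\norm{p-c}$. The $k$-median and $k$-means
\emph{prices} of $C$ are
\[
 \nu_C(P)=\sum_{p\in P}w(p)\,\Dist(p,C)
 \qquad\text{and}\qquad
 \mu_C(P)=\sum_{p\in P}w(p)\,\Dist(p,C)^2 .
\]
\end{defn}

\begin{defn}[Coreset]
A weighted set $\Core$ is a \emph{$(k,\eps)$-coreset} of $P$ if every center set
$C$ satisfies both $|\nu_C(\Core)-\nu_C(P)|\le\eps\,\nu_C(P)$ and
$|\mu_C(\Core)-\mu_C(P)|\le\eps\,\mu_C(P)$.
\end{defn}

\begin{defn}[Grid]
For $s>0$, the \emph{cells} of the grid $G_s$ are the half-open cubes
$s\cdot(a+[0,1)^d)$ with $a\in\mathbb{Z}^d$. The \emph{block} of a cell is the
union of the $3^d$ cells that touch it, itself included. In $G_0$, every single
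point is a cell and is its own block.
\end{defn}

\section{Coresets from Balanced Grids}
\label{sec:peel}

\subsection{The construction}

Set
\[
 \eta=\eps/5
 \qquad\text{and}\qquad
 K=12k\bigl(2\sqrt d/\eta+2\bigr)^d=\Theta(k\eps^{-d}).
\]
The algorithm works in rounds on the set $Q$ of remaining points, starting from
$Q=P$. Let $m$ be the total weight of $Q$ at the start of a round. The weight of
a region means the weight of the points of $Q$ in it. Call a cell \emph{light}
if it weighs less than $m/K$, and \emph{crowded} if its block weighs at least
$m/K$. A cell may be both. The grid $G_s$ is \emph{balanced} if
\begin{enumerate}
\item[(a)] its crowded cells have total weight at least $m/3$, and
\item[(b)] its light cells have total weight at least $m/3$, or $s=0$.
\end{enumerate}
Each round takes a balanced grid, supplied by Section~\ref{sec:scale}. In every
non-empty crowded cell it picks a point of $Q$ as the \emph{representative},
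adds it to $\Core$ with the weight of the cell, and deletes all points of the
cell from $Q$. The algorithm stops when $Q$ is empty.

\subsection{Proof of Correctness}

Condition (a) controls the size, and condition (b) controls the error.

\begin{lemma}\label{lem:size}
There are $O(\log(2+W/K))$ rounds, and each adds at most $3^dK$ points to
$\Core$.
\end{lemma}

\begin{proof}
Each round reduces $m$ to at most $2m/3$, by (a). Once $m\le K$, every non-empty
cell is crowded, and the round is the last one. A point lies in at most $3^d$
blocks, so at most $3^dK$ blocks weigh $m/K$ or more.
\end{proof}

\begin{lemma}\label{lem:far}
If $G_s$ is balanced and $C$ is any center set, then at least $m/4$ copies in
$Q$ are at distance at least $\sqrt d\,s/\eta$ from $C$.
\end{lemma}

\begin{proof}
We may assume $s>0$. A ball of radius $\sqrt d\,s/\eta$ meets at most
$(2\sqrt d/\eta+2)^d$ cells. So the balls of this radius around the points of
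$C$ meet at most $K/12$ cells, and the light ones among them weigh at most
$m/12$ in total. By (b), the other light cells weigh at least $m/3-m/12=m/4$.
\end{proof}

\begin{lemma}\label{lem:error}
The set $\Core$ is a $(k,\eps)$-coreset of $P$.
\end{lemma}

\begin{proof}
List the copies in $P$ as $p_1,\dots,p_W$ in reverse order of deletion, breaking
ties arbitrarily, and let $p_j'$ be the representative of $p_j$. Fix a center
set $C$, and define $x,x'\in\R^W$ by $x_j=\Dist(p_j,C)$ and
$x_j'=\Dist(p_j',C)$. Let $f_1\ge\dots\ge f_W$ be the entries of $x$ in sorted
order.

Consider the round that deletes $p_j$, and its grid $G_s$. At its start $Q$
contains $p_1,\dots,p_j$, so $m\ge j$. By Lemma~\ref{lem:far}, at least
$\ceil{j/4}$ entries of $x$ are at least $\sqrt d\,s/\eta$. Since $p_j$ and
$p_j'$ share a cell,
\begin{equation}\label{eq:key}
 |x_j-x_j'|\;\le\;\norm{p_j-p_j'}\;\le\;\sqrt d\,s\;\le\;\eta\,f_{\ceil{j/4}} .
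\end{equation}
As $j$ varies, each index $\ceil{j/4}$ occurs at most four times. Hence
\[
 \norm{x-x'}_1\le4\eta\norm{x}_1
 \qquad\text{and}\qquad
 \norm{x-x'}_2\le2\eta\norm{x}_2 .
\]
By the triangle inequality, $\nu_C(\Core)=\norm{x'}_1$ lies between
$(1-4\eta)\nu_C(P)$ and $(1+4\eta)\nu_C(P)$. Likewise,
$\mu_C(\Core)=\norm{x'}_2^2$ lies between $(1-2\eta)^2\mu_C(P)$ and
$(1+2\eta)^2\mu_C(P)$. All four factors are in $[1-\eps,1+\eps]$.
\end{proof}

\section{Finding a Balanced Grid in Linear Time}
\label{sec:scale}

\subsection{The construction}

For $p\in Q$, let $r(p)$ be the least $r\ge0$ such that the closed
$\ell_\infty$-ball of radius $r$ around $p$ weighs at least $m/K$. A
\emph{trial} picks $q\in Q$ with probability $w(q)/m$, sets $s=r(q)$, and tests
whether $G_s$ is balanced. We repeat trials until one succeeds.

A trial takes $O(|Q|)$ expected time. The number $r(q)$ is a weighted quantile
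of the $\ell_\infty$ distances from $q$. To find it, compute their ordinary
median in linear time \cite{BFP+73}, add up the weights on each side, and
recurse on the relevant half. For the test, hash the points to their cells, and
let each non-empty cell look up the weights of the $3^d$ cells in its block. If
$s=0$, the cells are the points themselves and no hashing is needed.

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:trial}
A trial succeeds with probability at least $1/3$.
\end{lemma}

\begin{proof}
Let $p\in Q$. If $r(p)\le s$, then the cell of $p$ is crowded, because its block
contains the closed $\ell_\infty$-ball of radius $s$ around $p$. If
$r(p)\ge s>0$, then the cell of $p$ is light, because its finitely many points
of $Q$ are all at $\ell_\infty$ distance less than $r(p)$ from $p$.

Sort the $m$ copies in $Q$ by $r(\cdot)$, and view $q$ as the copy at a
uniformly random position $i$. At least $i$ copies have $r(p)\le s$, and at
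least $m-i+1$ have $r(p)\ge s$. So $G_s$ is balanced unless $i<m/3$ or
$m-i+1<m/3$. Each of these events has probability less than $1/3$.
\end{proof}

Thus a balanced grid always exists, and a round takes $O(|Q|)$ expected time.
After $i$ rounds we have $|Q|\le\min\{n,(2/3)^iW\}$, and these bounds sum to
$O(n\log(2+W/n))$. Together with Lemmas~\ref{lem:size} and~\ref{lem:error}, this
proves the main result.

\begin{theorem}[Coreset]\label{thm:main}
For any set $P$ of $n\ge2$ points in $\R^d$, a weighted subset
$\Core\subseteq P$ of size $O(k\eps^{-d}\log n)$ that is a $(k,\eps)$-coreset of
$P$, for both $k$-median and $k$-means, can be computed in $O(n)$ expected time.

For a weighted set of total weight $W$, the size is $O(k\eps^{-d}\log W)$ and
the expected time is $O(n\log(2+W/n))$. In both cases the output is always
correct.
\end{theorem}

\begin{remark}\label{rem:norms}
Inequality \eqref{eq:key} gives $\norm{x-x'}\le4\eta\norm{x}$ for every monotone
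norm on $\R^W$ that is invariant under permutations. Indeed, splitting the
indices $j$ modulo $4$ writes $(f_{\ceil{j/4}})_j$ as a sum of four vectors,
each a permutation of $x$ with some entries set to zero. So the same $\Core$ is
a coreset for $k$-center and for all ordered $k$-median objectives at once. For
this guarantee, Braverman et al.\ \cite{BJKW19} obtained size
$O_{\eps,d}(k^2\log^2n)$, and showed that $\Omega(\log n)$ points are needed
even when $k=d=1$.
\end{remark}

\section{$(1+\eps)$-Approximation for $k$-Median and $k$-Means}
\label{sec:approx}

Following \cite{HM04}, we solve the problem on the coreset, using a small set of
candidate centers. Their $k$-median candidates are built with the help of a
constant factor approximation, which we have not computed. A crude estimate is
enough.

\begin{lemma}\label{lem:centroid}
Let $\Core$ have $N>k$ points and total weight $W$. In
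$O(Nk+N\eps^{-d}\log W)$ time one can compute a set $\Cen$ of
$O(N\eps^{-d}\log W)$ points that contains, for each of the two objectives, a
center set whose price on $\Core$ is at most $1+\eps$ times the optimum.
\end{lemma}

\begin{proof}
Farthest point traversal \cite{Gon85} finds in $O(Nk)$ time a number $L>0$ such
that $k$ balls of radius $L$ cover $\Core$, while some $k+1$ points of $\Core$
are pairwise at distance at least $L$. Put $\gamma=\eps/10$. For each
$p\in\Core$ and each radius $\rho=2^iL/W$ with $0\le i\le\ceil{2\log_2W}$, add
to $\Cen$ a grid of $O(\eps^{-d})$ points that comes within $\gamma\rho$ of
every point in the ball of radius $\rho$ around $p$.

Let $F(C)$ denote $\nu_C(\Core)$ or $\sqrt{\mu_C(\Core)}$, and let $C$ be an
optimal center set in which every center serves some point. Then
$L/2\le F(C)\le WL$. So each $c\in C$ has $\Dist(c,\Core)\le WL$, and lies in
one of our balls with $\rho\le2\Dist(c,\Core)+L/W$. Move $c$ to its nearest
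point in $\Cen$. The distance paid by a point $y$ that $c$ serves grows by at
most $2\gamma\,\Dist(y,C)+\gamma L/W$. By the triangle inequality, the new
centers have $F\le(1+2\gamma)F(C)+\gamma L\le(1+4\gamma)F(C)$. Finally,
$(1+4\gamma)^2\le1+\eps$.
\end{proof}

\begin{theorem}\label{thm:approx}
For fixed $k$ and $\eps$, a $(1+\eps)$-approximate $k$-median or $k$-means
clustering of $n$ points in $\R^d$ can be computed in $O(n)$ expected time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with accuracy $\eps/5$. If $|\Core|\le k$, return
$\Core$. Otherwise apply Lemma~\ref{lem:centroid} with accuracy $\eps/5$, and
return the center set in $\Cen$ that is cheapest on $\Core$. The search takes
polylogarithmic time, and the approximation ratio is at most
$(1+\eps/5)^2/(1-\eps/5)\le1+\eps$.
\end{proof}

The better dependence on $k$ and $\eps$ in \cite{HM04} comes from replacing this
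exhaustive search by methods of Kolliopoulos and Rao \cite{KR99} and
Matou\v{s}ek \cite{Mat00}. That stage takes the coreset as input, and we neither
change nor reprove it.

\section{Streaming}
\label{sec:stream}

We insert Theorem~\ref{thm:main} into the merge-and-reduce scheme of
\cite{BS80,HM04}. Let $M=\ceil{k\eps^{-d}}$ and $\eps_j=\eps/(4j^2)$. Arriving
points wait in a buffer, and every $M$ of them form a set of rank $0$. Whenever
two sets have rank $j-1$, we replace them by a $(k,\eps_j)$-coreset of their
union, which gets rank $j$.

Prices add over disjoint sets, and $\sum_j\eps_j\le\eps/2$. Hence the
accumulated error factor is between $1-\eps/2$ and $e^{\eps/2}\le1+\eps$, and
the stored sets together with the buffer form a $(k,\eps)$-coreset of the
stream. A set of rank $j\ge1$ has weight $2^jM$. By Lemma~\ref{lem:size}, it is
built in $O(j)$ rounds and has $O(Mj^{2d+1})$ points, so building it takes
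$O(Mj^{2d+2})$ expected time. This happens once per $2^jM$ insertions, and
$\sum_jj^{2d+2}/2^j=O(1)$. Within the same bounds we keep, next to each set of
rank $j\ge1$, a $(k,\eps)$-coreset of it of size $O(Mj)$, and we report these
smaller sets on request. Replacing $\eps$ by $\eps/3$ gives the following.

\begin{theorem}\label{thm:stream}
A stream of $n$ distinct points in $\R^d$ can be processed in
$O(k\eps^{-d}\log^{2d+2}n)$ space and $O(1)$ amortized expected time per
insertion, so that at any moment a $(k,\eps)$-coreset of the points seen so far
can be reported in $O(k\eps^{-d}\log^2n)$ time.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

The coreset theorem follows from one inequality, \eqref{eq:key}, which compares
the order of deletion with the order of the distances to the centers. By
Remark~\ref{rem:norms}, this inequality cannot give a size independent of $n$.
We leave two questions.
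\begin{enumerate}
\item Can a balanced grid be found deterministically in linear time, for all $k$
and $\eps$? The weighted median of the numbers $r(p)$ always gives one, but the
direct way to compute it takes quadratic time.
\item Can the running time for weighted sets be reduced to $O(n)$, whatever the
total weight?
\end{enumerate}

\begin{thebibliography}{AMR+12}

\bibitem[AMR+12]{AMR+12}
M.~R. Ackermann, M.~M\"artens, C.~Raupach, K.~Swierkot, C.~Lammersen, and
C.~Sohler. StreamKM++: A clustering algorithm for data streams.
\emph{ACM J. Exp. Algorithmics}, 17, 2012.

\bibitem[BFP+73]{BFP+73}
M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E. Tarjan. Time bounds for
selection. \emph{J. Comput. Syst. Sci.}, 7(4):448--461, 1973.

\bibitem[BJKW19]{BJKW19}
V.~Braverman, S.~H.-C. Jiang, R.~Krauthgamer, and X.~Wu. Coresets for ordered
weighted clustering. In \emph{Proc. ICML}, 2019. arXiv:1903.04351.

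\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I:
Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem[CDH+05]{CDH+05}
P.~Carmi, S.~Dolev, S.~Har-Peled, M.~J. Katz, and M.~Segal. Geographic quorum
system approximations. \emph{Algorithmica}, 41(4):233--244, 2005.

\bibitem[Che09]{Che09}
K.~Chen. On coresets for $k$-median and $k$-means clustering in metric and
Euclidean spaces and their applications. \emph{SIAM J. Comput.},
39(3):923--947, 2009.

\bibitem[CSS21]{CSS21}
V.~Cohen-Addad, D.~Saulpic, and C.~Schwiegelshohn. A new coreset framework for
clustering. In \emph{Proc. STOC}, pages 169--182, 2021.

\bibitem[DK26]{DK26}
A.~Dallal and R.~Krauthgamer. Dimension reduction and coresets for min-sum
$k$-clustering. arXiv:2610.38920, 2026.

\bibitem[FL11]{FL11}
D.~Feldman and M.~Langberg. A unified framework for approximating and clustering
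data. In \emph{Proc. STOC}, pages 569--578, 2011.

\bibitem[FS05]{FS05}
G.~Frahling and C.~Sohler. Coresets in dynamic geometric data streams. In
\emph{Proc. STOC}, pages 209--217, 2005.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.}, 38:293--306, 1985.

\bibitem[HK07]{HK07}
S.~Har-Peled and A.~Kushal. Smaller coresets for $k$-median and $k$-means
clustering. \emph{Discrete Comput. Geom.}, 37(1):3--19, 2007.

\bibitem[HM04]{HM04}
S.~Har-Peled and S.~Mazumdar. Coresets for $k$-means and $k$-median clustering
and their applications. arXiv:1810.12826. Conference version in
\emph{Proc. STOC}, pages 291--300, 2004.

\bibitem[HR15]{HR15}
S.~Har-Peled and B.~Raichel. Net and prune: A linear time algorithm for
Euclidean distance problems. \emph{J. ACM}, 62(6), 2015.

\bibitem[KR99]{KR99}
S.~G. Kolliopoulos and S.~Rao. A nearly linear-time approximation scheme for the
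Euclidean $k$-median problem. In \emph{Proc. ESA}, pages 378--389, 1999.

\bibitem[Mat00]{Mat00}
J.~Matou\v{s}ek. On approximate geometric $k$-clustering.
\emph{Discrete Comput. Geom.}, 24(1):61--84, 2000.

\bibitem[MP04]{MP04}
R.~R. Mettu and C.~G. Plaxton. Optimal time bounds for approximate clustering.
\emph{Machine Learning}, 56:35--60, 2004.

\bibitem[MPP19]{MPP19}
A.~Mazzetto, A.~Pietracaprina, and G.~Pucci. Accurate MapReduce algorithms for
$k$-median and $k$-means in general metric spaces. arXiv:1904.12728, 2019.

\end{thebibliography}

\end{document}
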